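\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmtwist}{Theorem~\ref{twist}}
\newtheorem*{thmcounter}{Theorem~\ref{counter}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Generalized torsion and its absence for hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized torsion element is a non-trivial element of a group for which some non-empty product of conjugates is trivial. Motegi and Teragaito conjectured that every non-bi-orderable $3$--manifold group contains one. They found such elements for hyperbolic knots obtained by twisting $(2,2q+1)$--torus knots. We extend their theorem to all $1$--bridge braids and to twist families issuing from an arbitrary torus knot, and we show that every non-trivial Berge knot has generalized torsion. We then prove that the conjecture is false for hyperbolic knots: in every genus there is a hyperbolic knot in $S^3$ whose group is not bi-orderable and has no generalized torsion.
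\end{abstract}

\maketitle

\section{Introduction}

An element $g\ne1$ of a group is a \emph{generalized torsion element} if some non-empty finite product of its conjugates is trivial. A group with no such element is \emph{generalized torsion-free}, or \emph{GTF}. A group is \emph{bi-orderable} if it has a total order invariant under multiplication on both sides. In such an order all conjugates of an element have the same sign, so bi-orderable groups, for instance free groups, are GTF. Motegi and Teragaito \cite{MT1} proposed the converse for $3$--manifolds.

\begin{conjecture}\label{conj}
A $3$--manifold group without generalized torsion is bi-orderable.
\end{conjecture}

Cai and Clay \cite{CC} found a closed toroidal counterexample, made of two figure-eight knot exteriors. They asked whether the conjecture holds for groups that are not amalgams along $\Z\oplus\Z$. To our knowledge, it has remained open both for knots in $S^3$ and for hyperbolic manifolds.

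For a knot $K\subset S^3$ we write $E(K)$ for the exterior and $G(K)$ for its fundamental group. We say that $K$ has generalized torsion when $G(K)$ does. This holds for torus knots and $5_2$ \cite{NR}, and for negative twist knots \cite{Te1}; see \cite{Te2,Se} for links and punctured torus bundles. Hyperbolic examples of high genus were given in \cite{MT2}. The main theorem there provides unknots $c_n$ $(n\ge1)$ such that $p$--twisting the torus knot $T_{2,2q+1}$ about $c_n$ gives a hyperbolic knot $K_{q,n,p}$ with generalized torsion for $|p|>3$.

We first extend that theorem. In the braid group on $m$ strands put $\delta=\sigma_1\cdots\sigma_{m-1}$. A \emph{$1$--bridge braid} is a braid
\[
(\sigma_1\cdots\sigma_b)\,\delta^t\qquad(1\le b,t\le m-2)
\]
whose closure is a knot. The links $T_{2,2q+1}\cup c_n$ of \cite{MT2} are the closed braids with $(m,b,t)=(2q+n+2,2q,1)$, together with their axes. For coprime $r,s\ge2$ and $m=r+s$ we also consider
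\[
\beta_{r,s}=(\sigma_r\cdots\sigma_{r+s-1})(\sigma_{r-1}\cdots\sigma_{r+s-2})\cdots(\sigma_1\cdots\sigma_s),
\]
in which $r$ parallel strands cross $s$ parallel strands. This is the Lorenz braid whose closure is $T_{r,s}$ \cite{BW}.

\begin{theorem}\label{twist}
Let $\beta$ be a $1$--bridge braid or a braid $\beta_{r,s}$. Let $K_p$ be the closure of $\beta\delta^{mp}$, obtained from the closure of $\beta$ by $p$--twisting about the axis.
\begin{enumerate}
\item Every non-trivial $K_p$ has generalized torsion.
\item If $\beta$ is pseudo-Anosov, then $K_p$ is hyperbolic for $p\ne0,-1$.
\item Every $\beta_{r,s}$ is pseudo-Anosov.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{torus}
The knots $K_{q,n,p}$ are hyperbolic and have generalized torsion for all $p\ne0,-1$. Moreover, every non-trivial torus knot has a twisting circle about which $p$--twisting gives a hyperbolic knot with generalized torsion whenever $|p|\ge2$.
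\end{corollary}

The same method applies to Berge's doubly primitive knots \cite{Be}, which include all knots known to have an integral lens space surgery.

\begin{theorem}\label{berge}
Every non-trivial Berge knot has generalized torsion.
\end{theorem}

The strongest possible statement in this direction would be Conjecture~\ref{conj} for hyperbolic knots. Our main result is that it fails.

\begin{theorem}\label{counter}
For every $g\ge1$ there is a hyperbolic knot $K\subset S^3$ of genus $g$ such that $G(K)$ is not bi-orderable and has no generalized torsion.
\end{theorem}

The construction also gives a negative answer to the question of Cai and Clay (Remark~\ref{CCq}). All the groups in Theorem~\ref{counter} contain the group
\[
\langle x,y,x',y'\mid v'=[v,x],\ v=[v',x']\rangle,
\]
where $v=yxy^{-1}x^{-1}y^{-1}xy$ and $v'$ is the same word in $x',y'$. A bi-order would make each of $v,v'$ smaller than the other in absolute value. In Section~\ref{secX} we show that this group is GTF and realize it by the exterior of a knotted handlebody. In Section~\ref{secK} we tie part of a fiber surface in the shape of that handlebody.

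\section{Products of conjugates}

We write $a^h=h^{-1}ah$ and $[a,h]=a^{-1}a^h$. For any group elements $a,e,c_1,\dots,c_k$, moving the letters $e$ to the left gives
\begin{equation}\label{collect}
(ae)c_1\cdots(ae)c_k=e_1\cdots e_k\cdot ac_1\cdots ac_k,
\end{equation}
where each $e_i$ is conjugate to $e$. Our first lemma is a form of the commutator expansion used in \cite{NR,MT2}.

\begin{lemma}\label{positive}
Suppose that $ac_1\cdots ac_k=1$ with $k\ge1$, and that $h$ commutes with every $c_i$. Then $[a,h]$ is trivial or is a generalized torsion element.
\end{lemma}

\begin{proof}
Conjugating the relation by $h$ replaces $a$ by $a[a,h]$. Apply \eqref{collect}.
\end{proof}

Following Chen and Heuer \cite{CH}, a subgroup $C\le G$ is \emph{relatively torsion-free}, or \emph{RTF}, if a relation $ac_1\cdots ac_k=1$ with $k\ge1$, $a\in G$ and $c_i\in C$ forces $a\in C$.

\begin{lemma}\label{rtf}
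\begin{enumerate}
\item If $C$ is RTF in $B$ and $B$ is RTF in $G$, then $C$ is RTF in $G$.
\item The kernel of a homomorphism to $\Z$ is RTF.
\item In a GTF group, centralizers of elements and retracts are RTF.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate, and Lemma~\ref{positive} deals with centralizers. Let $f\colon G\to C$ be a retraction and suppose $bc_1\cdots bc_k=1$. Write $b=ae$ with $a=f(b)$. Applying $f$ gives $ac_1\cdots ac_k=1$. By \eqref{collect}, a product of conjugates of $e$ is trivial, so $e=1$.
\end{proof}

For the rest of this section, $G$ is the fundamental group of a graph of groups. We realize it by a graph of spaces $Z$ and call the middle levels of the edge cylinders \emph{walls}. As in \cite{CC}, we treat separately the elements that are conjugate into a vertex group and those that are not. The next lemma follows from the bounds on stable commutator length in \cite{CH,IMT}. We include the counting argument of Chen and Heuer in the case we need.

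\begin{lemma}\label{hyperbolic}
If each edge group is RTF in the vertex groups at both of its ends, then every generalized torsion element of $G$ is conjugate into a vertex group.
\end{lemma}

\begin{proof}
Suppose not, and represent a counterexample by a free loop $\gamma$ crossing the walls the least possible number $L\ge1$ of times. The crossings cut $\gamma$ into arcs $a_1,\dots,a_L$. There is a map to $Z$ from a sphere $\Omega$ with $k\ge1$ holes, such that each oriented boundary component runs once along $\gamma$. Make it transverse to the walls. Their preimage consists of $E$ arcs and some circles. Since edge groups inject, we may assume that no circle bounds a disk in $\Omega$. Cut $\Omega$ along the preimage. If $D$ of the pieces are disks, then
\[
2-k=\chi(\Omega)\le D-E.
\]

Each side of one of the $E$ arcs leads from the end of some $a_i$ to the start of some $a_j$; call it a \emph{turn} $(i,j)$. The other side is a turn $(j-1,i+1)$, with indices reduced modulo $L$ into $\{1,\dots,L\}$. We have $j\not\equiv i+1$, because $a_i$ ends and $a_{i+1}$ starts on opposite sides of a wall. Call the turn \emph{ascending} if $i<j$.

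Every disk piece has an ascending turn. Otherwise all the boundary arcs it receives from $\partial\Omega$ are copies of a single $a_i$, which then starts and ends on the same side of one wall. The disk gives a relation $ac_1\cdots ac_l=1$ in a vertex group, where $a$ is represented by $a_i$ and the $c_j$ lie in the edge group. By the RTF condition, $a_i$ can be pushed through the wall, contradicting the choice of $\gamma$.

If $(i,j)$ is ascending, then $j\ge i+2$, so the opposite turn is not ascending. Furthermore, the $k$ turns of the form $(L,j)$ lie on $k$ different arcs, and neither side of such an arc is ascending. Hence $D\le E-k$, a contradiction.
\end{proof}

A \emph{cone} in a group is a possibly empty subset that is closed under products and conjugation and does not contain $1$. An element of a cone is not a generalized torsion element, and neither is its inverse. For amalgams, the following is contained in \cite{CC}.

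\begin{lemma}\label{cones}
Choose a cone in each vertex group. Suppose that, for every edge, the cones at its two ends have the same preimage in the edge group. Then all the chosen cones lie in a single cone of $G$.
\end{lemma}

\begin{proof}
Suppose that a non-empty product of conjugates of elements of the cones is trivial. We obtain a map to $Z$ from a disk with holes. The outer boundary maps to a point of a vertex space, and each hole maps to a loop in a vertex space representing an element of its cone. After a homotopy, the preimage of the walls consists of disjoint circles. Orient all circles counterclockwise. A circle enclosing no hole is trivial in $G$, hence in its edge group.

We show, working outwards, that a circle enclosing a hole represents an element of the cone on its inner side. By hypothesis it then also represents an element of the cone on its outer side. The region just inside the circle maps to one vertex space, with collars attached. It expresses the circle as a product of conjugates of the other boundary components of the region. By induction each of these is trivial or lies in the cone, and at least one lies in the cone. This proves the assertion. The same reasoning for the outer boundary puts $1$ in a cone, which is absurd.
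\end{proof}

\begin{proposition}\label{combine}
Suppose that the vertex groups are GTF and that each edge group is RTF at both ends. If some homomorphism from $G$ to a GTF group is injective on all edge groups, then $G$ is GTF.
\end{proposition}

\begin{proof}
A generalized torsion element $a$ lies in the kernel. By Lemma~\ref{hyperbolic} we may assume that it lies in a vertex group $B$. The non-empty products of $B$--conjugates of $a$ form a cone of $B$. This cone lies in the kernel, so it misses the edge groups. Take empty cones at the other vertices. Lemma~\ref{cones} puts $a$ in a cone of $G$, a contradiction.
\end{proof}

\section{Generalized torsion from twisting closed braids}

\begin{thmtwist}
Let $\beta$ be a $1$--bridge braid or a braid $\beta_{r,s}$, and let $K_p$ be the closure of $\beta\delta^{mp}$. Every non-trivial $K_p$ has generalized torsion. If $\beta$ is pseudo-Anosov, then $K_p$ is hyperbolic for $p\ne0,-1$. Every $\beta_{r,s}$ is pseudo-Anosov.
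\end{thmtwist}

\begin{proof}
Let braids act on the right on the free group $\langle x_1,\dots,x_m\rangle$, with $\sigma_i$ sending $x_i\mapsto x_ix_{i+1}x_i^{-1}$ and $x_{i+1}\mapsto x_i$. The closure of $\beta$ together with its axis has link group
\[
\Gamma=\langle x_1,\dots,x_m,\mu\mid x_i^\mu=(x_i)\beta\ \ (1\le i\le m)\rangle.
\]
Put $z=x_1\cdots x_m$. Since braids fix $z$, the subgroup $\Lambda=\langle z,\mu\rangle$ is abelian.

\begin{claim}\label{word}
There is an element $a$ such that $\Gamma=\langle a,\Lambda\rangle$ and $ac_1\cdots ac_m=1$ for some $c_i\in\Lambda$.
\end{claim}

\begin{proof}
Let $\beta$ be a $1$--bridge braid. The braid $\sigma_1\cdots\sigma_b$ sends every generator other than $x_1$ to a generator. The braid $\delta$ sends $x_i\mapsto x_{i-1}$ for $i>1$, and $x_1\mapsto zx_mz^{-1}$. So, if $\pi$ is the permutation of $\beta$, then $x_i$ is $\Lambda$--conjugate to $x_{\pi(i)}$ for each $i\ne1$. Since $\pi$ is an $m$--cycle, all the $x_i$ are $\Lambda$--conjugate to $a=x_1$. Up to conjugation, $x_1\cdots x_mz^{-1}=1$ is the required relation.

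Let $\beta=\beta_{r,s}$. Put $w_j=x_1\cdots x_j$, $w_0=1$ and $a=w_s$. The braid sends $x_i\mapsto ax_{s+i}a^{-1}$ for $1\le i\le r$, and $x_{r+i}\mapsto x_i$ for $1\le i\le s$. Hence
\[
w_{j+s}=w_j^\mu\,a\quad(0\le j<r),\qquad
w_{j-r}=az^{-1}w_j^\mu\quad(r\le j<m).
\]
Each formula adds $s$ to the index modulo $m$ and introduces one letter $a$. Starting from $w_0=1$, we visit every index and return to $0$ after $m$ steps. Thus all $w_j$ lie in $\langle a,\Lambda\rangle$, and the final expression for $w_0$ gives the relation.
\end{proof}

The group $G(K_p)$ is a quotient of $\Gamma$. If $K_p$ is non-trivial, then $G(K_p)$ is not abelian, so $[a,h]\ne1$ in $G(K_p)$ for some $h\in\Lambda$. By Lemma~\ref{positive} this is a generalized torsion element.

\begin{claim}\label{hypKp}
If $\beta$ is pseudo-Anosov and $p\ne0,-1$, then $K_p$ is hyperbolic.
\end{claim}

\begin{proof}
Let $\omega$ be the fractional Dehn twist coefficient. It is invariant under conjugation, does not decrease when a letter $\sigma_i$ is inserted, and satisfies $\omega(\delta^k)=k/m$ and $\omega(\beta\delta^{mp})=\omega(\beta)+p$; see \cite{Ma,IK}. Deleting letters from $\beta$ leaves a word containing each $\sigma_i$ once, which is conjugate to $\delta$. Inserting letters into $\beta$ gives $\delta^{m-1}$. Therefore $0<\omega(\beta)<1$ and $|\omega(\beta\delta^{mp})|>1$. By Ito and Kawamuro \cite[Section 8]{IK}, a pseudo-Anosov braid with $|\omega|>1$ has hyperbolic closure.
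\end{proof}

\begin{claim}\label{pA}
The braid $\beta_{r,s}$ is pseudo-Anosov.
\end{claim}

\begin{proof}
Its permutation is $j\mapsto j+s$ modulo $m$, and two strands cross exactly when one of them, but not both, starts in $\{1,\dots,r\}$. In the pure braid $\beta_{r,s}^m$, two strands whose indices differ by $k$, $0<k<m$, pass through all pairs of positions $(j,j+k)$. Counting crossings, their linking number is $\min\{r,s,k,m-k\}$. This equals $1$ only for $k\equiv\pm1$. As $m\ge5$, the linking numbers are not all equal, so the braid is not periodic.

If it were reducible, an orbit of reducing curves would group the strands into the residue classes modulo some divisor $e$ of $m$, with $1<e<m$. Strand $m$ would then link strands $1$ and $1+e$ equally. This forces $e=m-2$ and hence $m=4$, a contradiction.
\end{proof}

Claims~\ref{hypKp} and \ref{pA} complete the proof of the theorem.
\end{proof}

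\begin{proof}[Proof of Corollary~\ref{torus}]
The $1$--bridge braids with $(m,b,t)=(2q+n+2,2q,1)$ are pseudo-Anosov by \cite[Theorem 3.11]{HK}, as explained in \cite[Claim 3.1]{MT2}. This gives the first statement. For the second, use the axis of $\beta_{r,s}$ or of its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{berge}]
Torus knots are covered by Theorem~\ref{twist}. For any other Berge knot $K$, the dual knot in the lens space is simple \cite[Lemma 1, Theorem 2]{Be}. That is, it is a union of arcs $\alpha_1\subset D_1$ and $\alpha_2\subset D_2$, where the $D_i$ are meridian disks of the Heegaard solid tori $V_i$, and all points of $\partial D_1\cap\partial D_2$ have the same sign.

Push each $D_i$ off $\alpha_i$. The exterior of $\alpha_1$ in $V_1$ is a handlebody. Its group is freely generated by a meridian $\mu$ of $\alpha_1$ and a loop $a$ dual to $D_1$. Attaching a $2$--handle along $\partial D_2$ gives $E(K)$, so
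\[
G(K)=\langle a,\mu\mid a\mu^{n_1}\cdots a\mu^{n_k}\rangle,\qquad k=|\partial D_1\cap\partial D_2|\ge1.
\]
This group is not abelian, and Lemma~\ref{positive} applies to $[a,\mu]$.
\end{proof}

\section{A knotted handlebody without generalized torsion}\label{secX}

This section provides the building block for Theorem~\ref{counter}.

\begin{theorem}\label{block}
There is a genus two handlebody $V\subset S^3$ whose exterior $X$ and boundary $F$ have the following properties.
\begin{enumerate}
\item There is a handlebody $U$ bounded by $F$ with $U\cup_FV\cong S^3$, and a homomorphism $\rho\colon\pi_1(X)\to\pi_1(U)$ commuting with the maps from $\pi_1(F)$.
\item The group $\pi_1(X)$ is GTF and is not bi-orderable.
\item The manifold $X$ is irreducible and contains no incompressible torus, and $F$ is incompressible in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put the Whitehead link $L_x\cup L_y$ in Schubert's two-bridge form $\mathfrak b(8,3)$; see \cite[Chapter 12]{BZ}. The exterior of the two overbridges in the upper ball is a handlebody $H$, and $A=\pi_1(H)$ is free on the meridians $x,y$. The underbridge of $L_x$ reads the word $y^{\epsilon_1}x^{\epsilon_2}\cdots y^{\epsilon_7}$ with $\epsilon_i=(-1)^{\lfloor3i/8\rfloor}$, namely
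\[
v=yxy^{-1}x^{-1}y^{-1}xy.
\]
Closing it up along the overbridge gives a simple closed curve on $\partial H$, also denoted $v$, that meets the meridian $x$ once. Let $T\subset\partial H$ be a regular neighborhood of $v\cup x$. It is a punctured torus whose boundary represents $u=[v,x]$. Attaching a $2$--handle to $H$ along $u$ gives the link exterior, and $T$ caps off to the torus $\partial N(L_x)$.

Let $N$ be the kernel of the map $A\to\Z$ given by $x\mapsto0$, $y\mapsto1$. It is free on the elements $x_i=y^ixy^{-i}$, $i\in\Z$. Put
\[
v_i=y^ivy^{-i}=x_{i+1}x_i^{-1}x_{i-1}.
\]
Solving successively for $x_2,x_3,\dots$ and for $x_{-1},x_{-2},\dots$, we see that
\begin{equation}\label{basis}
\{x_0,x_1\}\cup\{v_i\mid i\in\Z\}\ \text{ is a free basis of }N.
\end{equation}
In particular, $\pi_1(T)$ embeds as the free factor $\langle x_0,v_0\rangle$ of $N$.

Removing an annular neighborhood $N(v)$ from $T$ leaves a pair of pants $S$. Its group $C=\langle v,v^x\rangle$ is free on $v$ and $u$. Its boundary curves $v_-$, $v_+$ and $u$ represent $v$, $v^x=vu$ and $u$.

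Take a second copy of everything, marked with primes. Glue $S$ to $S'$ by a homeomorphism inducing $v\mapsto u'$ and $u\mapsto v'$. It sends the curves $v_-,v_+,u$ to $u',v'_+,v'_-$, respectively. Let $X=H\cup_SH'$. Then
\begin{equation}\label{presX}
\pi_1(X)=A*_CA'=\langle x,y,x',y'\mid v'=[v,x],\ v=[v',x']\rangle.
\end{equation}

\begin{claim}\label{embed}
The manifold $X$ is the exterior of a genus two handlebody $V\subset S^3$ satisfying \textup{(1)}.
\end{claim}

\begin{proof}
Attach $2$--handles to $H$ along $N(v)$ and along a collar of $u$ outside $T$. The result is the Dehn filling of $L_x$ along $v$, with a ball removed. Now $L_x$ is unknotted, and the longitude $v$ is homologous to $x$, so it has slope $\pm1$. Thus the result is the exterior of a knot $J$ in a $3$--ball $B$, and its first homology is generated by $y$. The sphere $\partial B$ is $S$ capped off with three disks. One cocore runs from $J$ to the disk bounded by $u$, and the other joins the disks bounded by $v_-$ and $v_+$.

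Extend the gluing over the three disks, so that $B\cup B'=S^3$. The four cocores form a single arc from $J$ to $J'$, crossing in turn the disks bounded by
\[
u=v'_-,\qquad v'_+=v_+,\qquad v_-=u'.
\]
Hence $X$ is the exterior of a regular neighborhood $V$ of the union of $J$, $J'$ and this arc.

Let $\ell,\ell'\subset F$ be preferred longitudes of $J,J'$, and let $U$ be the handlebody in which they bound disks. Together with the meridians of $J,J'$ they form the standard Heegaard diagram, so $U\cup_FV\cong S^3$.

By \eqref{presX}, killing $x$ and $x'$ defines a homomorphism $\rho$ from $\pi_1(X)$ to the free group $\langle y,y'\rangle$. It kills $\ell$, whose exponent sum in $y$ is zero, and likewise $\ell'$. So its restriction to $\pi_1(F)$ factors through $\pi_1(U)$. It also kills $\pi_1(T\cup T')$. Apart from two collars, the annulus of $F$ running from $J$ to $J'$ lies in $T\cup T'$. Therefore the meridians of $J$ and $J'$, joined to the base point along this annulus, map to $y^{\pm1}$ and $(y')^{\pm1}$. The induced map $\pi_1(U)\to\langle y,y'\rangle$ is thus a surjection between free groups of rank two, hence an isomorphism.
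\end{proof}

\begin{claim}\label{notBO}
The group $\pi_1(X)$ is not bi-orderable.
\end{claim}

\begin{proof}
Write $|a|=\max\{a,a^{-1}\}$. We show that $|[v,x]|<|v|$ in every bi-order of $A$. By \eqref{presX}, a bi-order of $\pi_1(X)$ would then give $|v'|<|v|<|v'|$.

Reversing the order if necessary, assume $x>1$. By H\"older's theorem, a non-trivial finitely generated bi-ordered group has a non-zero, non-decreasing homomorphism to $\mathbb R$; see \cite[Chapter 2]{CR}. Let $\theta$ be such a homomorphism on $\langle x_{-1},x_0,x_1\rangle$, and put $\theta_i=\theta(x_i)\ge0$.

Conjugation by $y$ preserves the order, so the sequence $(x_i)$ is monotone. Suppose that it increases; the other case is symmetric. Then $\theta_{-1}\le\theta_0\le\theta_1$ and $\theta_1>0$. If $\theta(v)=\theta_1-\theta_0+\theta_{-1}$ were not positive, we would have $\theta_1=\theta_0>0=\theta_{-1}$. This would give $x_1<x_0^2$, hence $x_0<x_{-1}^2$, hence $\theta_0\le0$. So $\theta(v)>0=\theta([v,x])$, as required.
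\end{proof}

The next claim is the heart of the argument. Although some bi-orders of $C$ do not extend to bi-orders of $A$, a sign condition is enough for their positive cones to extend to cones of $A$.

\begin{claim}\label{extend}
Let $P$ be the positive cone of a bi-order of $C$ with $v,vu\in P$. Then $A$ has a cone $Q$ with $Q\cap C=P$.
\end{claim}

\begin{proof}
The group $\pi_1(T)$ is the HNN extension of $C$ with relation $v^x=vu$. The cone $P$ meets both $\langle v\rangle$ and $\langle vu\rangle$ in the positive powers of the generator. By Lemma~\ref{cones}, $P$ lies in a cone of $\pi_1(T)$.

By \eqref{basis} there is a retraction $f\colon N\to\pi_1(T)$ that kills $x_1$ and all $v_j$ with $j\ne0$. For $j\ne0$ it therefore kills
\[
y^jCy^{-j}=\langle v_j,v_j^{x_j}\rangle.
\]
Let $Q$ be the set of non-empty products of $A$--conjugates of elements of $P$. If $1\in Q$, then
\[
\prod_{i=1}^k\bigl(y^{j_i}p_iy^{-j_i}\bigr)^{n_i}=1,\qquad p_i\in P,\quad n_i\in N.
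\]
After conjugating by a power of $y$ we may assume $j_1=0$. Applying $f$ leaves a non-empty product of $\pi_1(T)$--conjugates of elements of $P$ that is trivial. This is impossible, so $Q$ is a cone.

Finally, $Q$ contains $P$ and so misses $P^{-1}\cup\{1\}$. Hence $Q\cap C=P$.
\end{proof}

\begin{claim}\label{XGTF}
The group $\pi_1(X)$ is GTF.
\end{claim}

\begin{proof}
Let $M$ be the kernel of the map $\pi_1(T)\to\Z$ given by $v\mapsto0$, $x\mapsto1$. It is free on the elements $v^{x^j}$. In the chain
\[
C\le M\le\pi_1(T)\le N\le A,
\]
each group is either a free factor of the next or the kernel of a map from the next to $\Z$. By Lemma~\ref{rtf}, $C$ is RTF in $A$, and likewise in $A'$. By Lemma~\ref{hyperbolic} and the symmetry of \eqref{presX}, it remains to show that no element of $A$ is a generalized torsion element of $\pi_1(X)$.

Ordering the lower central quotients of $A$ arbitrarily gives a lexicographic bi-order of $A$. Since $v\notin[A,A]$ and $1\ne u\in[A,A]$, we can arrange that its positive cone $Q$ contains both $v$ and $u$. Then $P=Q\cap C$ contains $v'=u$ and $v'u'=uv$. Claim~\ref{extend}, applied to $A'$, gives a cone $Q'$ of $A'$ with $Q'\cap C=P$. By Lemma~\ref{cones}, $Q$ lies in a cone of $\pi_1(X)$. Every non-trivial element of $A$ lies in $Q$ or $Q^{-1}$, so we are done.
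\end{proof}

\begin{claim}\label{Xator}
The manifold $X$ satisfies \textup{(3)}.
\end{claim}

\begin{proof}
It is irreducible because its complement in $S^3$ is connected. Suppose that $\Theta\subset X$ is an incompressible torus, isotoped to meet the incompressible surface $S$ minimally. It does meet $S$, since $A$ and $A'$ are free. It is cut into incompressible annuli, none parallel into $S$. Each intersection curve is parallel in $S$ to one of $v_-,v_+,u$, which we call its type.

No annulus has two ends of the same type. Suppose that such an annulus lies in $H$, say. Together with an annulus of $S$ it forms a torus that is compressible in $H$ and does not lie in a ball, so it bounds a solid torus. The elements $v,vu,u$ are primitive in $C$, and $C$ is RTF in $A$, so they are not proper powers in $A$. The two annuli are therefore longitudinal in the solid torus, hence parallel, contradicting minimality.

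In $H$ the curve $u$ is null-homologous and the curves $v_\pm$ are not. So every annulus in $H$ joins types $v_-$ and $v_+$. Likewise every annulus in $H'$ joins types $v'_-=u$ and $v'_+=v_+$. A curve of type $v_-$ thus has no annulus on its $H'$ side, a contradiction.

If $F$ were compressible, cutting $X$ along a compressing disk would give one or two irreducible manifolds with torus boundary. As $X$ has no incompressible torus, these would be solid tori. Then $\pi_1(X)$ would be free, contrary to Claim~\ref{notBO}.
\end{proof}

Theorem~\ref{block} follows from Claims~\ref{embed}, \ref{notBO}, \ref{XGTF} and \ref{Xator}.
\end{proof}

\begin{remark}\label{CCq}
By (3) and the torus theorem, $\pi_1(X)$ has no subgroup $\Z\oplus\Z$. So $X$ already answers the question of Cai and Clay mentioned in the introduction.
\end{remark}

\section{Hyperbolic knots without generalized torsion}\label{secK}

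\begin{thmcounter}
For every $g\ge1$ there is a hyperbolic knot $K\subset S^3$ of genus $g$ such that $G(K)$ is not bi-orderable and has no generalized torsion.
\end{thmcounter}

\begin{proof}
Let $R$ be a linear plumbing of $2g$ Hopf bands with alternating signs. Its boundary $K^*$ is a fibered two-bridge knot with fiber $R$ of genus $g$. A Seifert matrix has diagonal entries $(-1)^i$, superdiagonal entries $1$, and zeros elsewhere. With $z=t^{1/2}-t^{-1/2}$, the Alexander polynomial is therefore $D_{2g}$, where
\[
D_0=1,\qquad D_1=-z,\qquad D_i=(-1)^izD_{i-1}+D_{i-2}.
\]
Up to sign, $D_i$ is the Chebyshev polynomial of the second kind in $z/2$. Its roots $z$ are real, so all roots $t$ are real and positive. By Perron and Rolfsen \cite{PR}, a fibered knot with this property has a bi-orderable group. Thus $G(K^*)$ is GTF. In particular $K^*$ is not a torus knot, so it is hyperbolic \cite{Me}, and its monodromy $\varphi$ is pseudo-Anosov.

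Let $\Sigma\subset\operatorname{int}R$ be a regular neighborhood of the cores of the first two bands. Put $d=\partial\Sigma$ and $R_1=R-\operatorname{int}\Sigma$. The punctured torus $\Sigma$ is a fiber of the figure-eight knot, so a thin product neighborhood $\Sigma\times I$ is one side of a genus two Heegaard splitting of $S^3$. Such splittings are unique \cite{Wa}. We may therefore identify this one with the splitting $U\cup_FV$ of Theorem~\ref{block}, so that $U=\Sigma\times I$.

Now $K^*$ lies in $V$. Let $K$ be the same curve, regarded in the sphere $X\cup_FV$. Writing $W$ for its exterior in $V$, we have
\[
E(K^*)=U\cup_FW,\qquad E(K)=X\cup_FW.
\]
The knot $K$ depends on the identification of the two splittings, which we choose at the end.

\begin{claim}\label{KGTF}
For every identification, $K$ has genus $g$, and $G(K)$ is GTF and not bi-orderable.
\end{claim}

\begin{proof}
A fiber of $E(K^*)$ disjoint from $U$ is also a Seifert surface for $K$. Cut $E(K)$ along it, and call the result $Y$ and the two copies of the surface $R_\pm$. Then $Y$ is obtained from $R\times I$ by replacing $\Sigma\times I$ with $X$. The map $\rho$ extends to homomorphisms
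\[
\rho_Y\colon\pi_1(Y)\to\pi_1(R\times I),\qquad\rho_K\colon G(K)\to G(K^*).
\]
The first restricts to an isomorphism on each $\pi_1(R_\pm)$, and the second is surjective. Since $\rho(d)\ne1$, we have an amalgam
\[
\pi_1(Y)=\pi_1(R_1)*_{\langle d\rangle}\pi_1(X).
\]

The subgroup $\langle d\rangle$ is the centralizer of $d$ in each of the free groups $\pi_1(R_1)$ and $\pi_1(\Sigma)$. The group of the copy $\Sigma\times\{1\}\subset F$ is mapped isomorphically onto $\pi_1(U)$ by $\rho$, so it is a retract of $\pi_1(X)$. By Lemma~\ref{rtf}, $\langle d\rangle$ is RTF in both factors. Proposition~\ref{combine}, applied with $\rho_Y$, shows that $\pi_1(Y)$ is GTF.

The group $G(K)$ is an HNN extension of $\pi_1(Y)$ along the subgroups $\pi_1(R_\pm)$. These are retracts of $\pi_1(Y)$, hence RTF, and $\rho_K$ is injective on them. By Proposition~\ref{combine} again, $G(K)$ is GTF. It contains $\pi_1(X)$, so it is not bi-orderable.

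Finally, $K$ bounds a surface of genus $g$. Since $\rho_K$ is surjective, the Alexander polynomial of $K$ is divisible by that of $K^*$, which has degree $2g$. So $K$ has genus $g$.
\end{proof}

\begin{claim}\label{Wator}
The manifold $W$ is irreducible and has incompressible boundary. Every incompressible torus in $W$ is boundary-parallel.
\end{claim}

\begin{proof}
The manifold $W$ is obtained from $R\times[0,1]$ by gluing $R_1\times\{1\}$ to $\varphi(R_1)\times\{0\}$. These surfaces are incompressible. Hence $W$ is irreducible, and $\pi_1(W)$ is an HNN extension of $\pi_1(R)$. We have $F=(\Sigma\times\{1\})\cup(\varphi(\Sigma)\times\{0\})$, and $\pi_1(\Sigma)\cap\pi_1(R_1)=\langle d\rangle$ in $\pi_1(R)$. So reduced words for the splitting of $\pi_1(F)$ along $d$ map to reduced words of the HNN extension, and $F$ is incompressible. The torus boundary is already incompressible in $E(K^*)$.

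Let $\Theta$ be an incompressible torus meeting $R_1$ minimally. It meets $R_1$ because $\pi_1(R)$ is free, and it is cut into incompressible annuli in $R\times[0,1]$. An annulus with both ends on one level is parallel to an annulus in that level. The latter has its boundary in the gluing region and cannot contain a punctured torus, so it lies in the gluing region. This contradicts minimality.

All the annuli therefore join the two levels, so $\varphi$ preserves $\Theta\cap R_1$ up to isotopy. As $\varphi$ is pseudo-Anosov, these curves are parallel to $\partial R$. The annuli are then parallel to $\partial R\times[0,1]$, and $\Theta$ is boundary-parallel.
\end{proof}

\begin{claim}\label{goeritz}
Some pseudo-Anosov mapping class $\psi$ of $F$ extends over both $U$ and $V$.
\end{claim}

\begin{proof}
This is well known, and we recall an argument. Call an essential curve \emph{reducing} if it bounds disks in both $U$ and $V$. The Dehn twists about reducing curves generate an infinite group of mapping classes that extend over both sides. By Ivanov \cite{Iv}, this group contains a pseudo-Anosov class unless it preserves a multicurve. In the latter case some essential curve $\gamma$ can be isotoped off each reducing curve.

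By sliding handles, every basis of $H_1(U)$ is carried by the two solid tori into which the disk of some reducing curve cuts $U$. The same holds for $V$. In particular there are non-isotopic reducing curves. Disjoint essential separating curves in genus two are isotopic, so $\gamma$ is non-separating. It is then non-zero in $H_1(F)\cong H_1(U)\oplus H_1(V)$, say in $H_1(U)$. But its class lies on a coordinate axis of every basis of $H_1(U)$, which is impossible.
\end{proof}

\begin{claim}\label{Khyp}
For a suitable identification, $K$ is hyperbolic.
\end{claim}

\begin{proof}
We use the familiar method of gluing by a high power of a pseudo-Anosov map; compare \cite{So}. For $M=X$ or $W$, let $\mathcal A_M$ be the set of isotopy classes of curves on $F$ that are boundary components of essential annuli in $M$. Both manifolds are irreducible with incompressible boundary. Neither is an $I$--bundle over a closed surface: $W$ has boundary components of different genera, while $X$ has connected boundary and, lying in $S^3$, contains no closed non-orientable surface.

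Every essential annulus can be isotoped into the characteristic submanifold of $M$ \cite{Ja}, and by the above this submanifold does not contain all of $F$. So either $\mathcal A_M$ is empty, or some essential curve of $F$ can be isotoped off each of its members. In both cases $\mathcal A_M$ is bounded in the curve complex of $F$.

A pseudo-Anosov class has positive translation length on the curve complex \cite{MM}. Hence $\mathcal A_X\cap\psi^n(\mathcal A_W)=\emptyset$ for large $n$. By Claim~\ref{goeritz} we may change the identification by $\psi^n$, and so assume that $\mathcal A_X\cap\mathcal A_W=\emptyset$.

Let $\Theta\subset E(K)$ be an incompressible torus meeting $F$ minimally. Any intersection curve would lie in $\mathcal A_X\cap\mathcal A_W$, so $\Theta$ lies in $X$ or in $W$. By Theorem~\ref{block}(3) and Claim~\ref{Wator}, it is boundary-parallel. The knot $K$ is non-trivial, and it is not a torus knot because $G(K)$ is GTF. By Thurston's hyperbolization theorem \cite{Th}, it is hyperbolic.
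\end{proof}

Claims~\ref{KGTF} and \ref{Khyp} prove Theorem~\ref{counter}.
\end{proof}

\begin{remark}
The knots of Theorem~\ref{counter} are not fibered, since $\pi_1(Y)$ is not free, and their Alexander polynomials have positive real roots. So we do not decide Conjecture~\ref{conj} for fibered knots. Nor do we answer Ito's question \cite[Question 2]{It} on rationally homologically fibered knots whose Alexander polynomials have no positive real root.
\end{remark}

\begin{thebibliography}{MT2}

\bibitem[Be]{Be} J. Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

\bibitem[BW]{BW} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology 22 (1983), 47--82.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.

\bibitem[CC]{CC} T. W. Cai and A. Clay, \emph{Generalized torsion in amalgams}, arXiv:2504.08084.

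\bibitem[CH]{CH} L. Chen and N. Heuer, \emph{Spectral gap of scl in graphs of groups and $3$-manifolds}, arXiv:1910.14146.

\bibitem[CR]{CR} A. Clay and D. Rolfsen, \emph{Ordered groups and topology}, Grad. Stud. Math. 176, Amer. Math. Soc., 2016.

\bibitem[HK]{HK} E. Hironaka and E. Kin, \emph{A family of pseudo-Anosov braids with small dilatation}, Algebr. Geom. Topol. 6 (2006), 699--738.

\bibitem[It]{It} T. Ito, \emph{Generalized torsion orders of generalized torsion elements}, arXiv:2310.02577.

\bibitem[IK]{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017), 17--67.

\bibitem[IMT]{IMT} T. Ito, K. Motegi and M. Teragaito, \emph{Generalized torsion and decomposition of $3$-manifolds}, Proc. Amer. Math. Soc. 147 (2019), 4999--5008.

\bibitem[Iv]{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

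\bibitem[Ja]{Ja} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

\bibitem[Ma]{Ma} A. V. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005), 791--813.

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[Me]{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem[MT1]{MT1} K. Motegi and M. Teragaito, \emph{Generalized torsion elements and bi-orderability of $3$-manifold groups}, Canad. Math. Bull. 60 (2017), 830--844.

\bibitem[MT2]{MT2} K. Motegi and M. Teragaito, \emph{Generalized torsion for knots with arbitrarily high genus}, arXiv:2106.14449.

\bibitem[NR]{NR} G. Naylor and D. Rolfsen, \emph{Generalized torsion in knot groups}, Canad. Math. Bull. 59 (2016), 182--189.

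\bibitem[PR]{PR} B. Perron and D. Rolfsen, \emph{On orderability of fibred knot groups}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 147--153.

\bibitem[Se]{Se} N. Sekino, \emph{Generalized torsions in once punctured torus bundles}, arXiv:2110.13411.

\bibitem[So]{So} T. Soma, \emph{Volume of hyperbolic $3$-manifolds with iterated pseudo-Anosov amalgamations}, Geom. Dedicata 90 (2002), 183--200.

\bibitem[Te1]{Te1} M. Teragaito, \emph{Generalized torsion elements in the knot groups of twist knots}, Proc. Amer. Math. Soc. 144 (2016), 2677--2682.

\bibitem[Te2]{Te2} M. Teragaito, \emph{Generalized torsion elements and hyperbolic links}, arXiv:2006.10312.

\bibitem[Th]{Th} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology 7 (1968), 195--203.

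\end{thebibliography}

\end{document}
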